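\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Setup}

\DeclareMathOperator{\Hs}{H^\ast}
\DeclareMathOperator{\EE}{EE}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\newcommand{\St}{\mathrm{St}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\title{Dilations and Real-Rootedness in Equivariant Ehrhart Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
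Equivariant Ehrhart theory replaces the $h^\ast$-polynomial of a lattice polytope $P$ by a series $\Hs(P;z)$ whose coefficients are virtual characters of a symmetry group $G$.
We prove that if $\Hs(P;z)$ is effective, then $\Hs(NP;z)$ is equivariantly real-rooted for every $N\ge\deg h^\ast(P;z)$ coprime to $|G|$: every minor of its Toeplitz matrix is the character of a representation.
For the trivial group this is Jochemko's real-rootedness theorem, with the same threshold.
The proof uses representations of general linear groups in positive characteristic.
We also obtain a stable form of Stapledon's effectiveness conjecture, prove equivariant unimodality for explicit dilates of every lattice polytope, and answer a question of Elia, Kim, and Supina on dilations.
\end{abstract}

\section{Introduction}

Let $P$ be a lattice polytope of dimension $d$.
The generating function for the number of lattice points in its dilates is $h^\ast(P;z)/(1-z)^{d+1}$, where $h^\ast(P;z)$ is a polynomial with nonnegative coefficients.
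If a finite group $G$ preserves $P$ through a lattice representation $\rho$, then the lattice points of $tP$ carry a permutation character $\chi_{tP}$.
Stapledon \cite{Sta11} defined the \emph{$\Hs$-series} by
\[
\EE(P;z)=\sum_{t\ge0}\chi_{tP}z^t=\frac{\Hs(P;z)}{\det(I-z\cdot\rho)}.
\]
Its coefficients lie in the character ring $R(G)$, and it is \emph{effective} if all of them are characters of representations.

The basic problem is to decide which positivity properties of $h^\ast$ lift to $\Hs$.
Much of the work so far concerns the weakest one, effectiveness \cite{ASV,EKS,Sta23}.
Stapledon conjectured that $\Hs$ is effective whenever it is a polynomial, and Clarke \cite{Clarke} recently disproved this for the group of order two.
Elia, Kim, and Supina asked whether effectiveness passes to dilates \cite[Question 4.8]{EKS}, and how much of the classical theory of unimodality has an equivariant parallel \cite[Question 4.10]{EKS}.

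In the classical theory, dilation produces a property much stronger than unimodality.
Brenti and Welker \cite{BW} and Beck and Stapledon \cite{BS} showed that $h^\ast(NP;z)$ has only real roots for large $N$.
Jochemko \cite{Jo}, in her proof of a conjecture from \cite{BS}, showed that $N\ge\deg h^\ast(P;z)$ suffices.
A polynomial with nonnegative coefficients is real-rooted exactly when its Toeplitz matrix has nonnegative minors \cite{ASW}.
This leads to the following notion of Gedeon, Proudfoot, and Young \cite{GPY}.

\begin{definition}
A polynomial $f=\sum_i f_iz^i\in R(G)[z]$ is \emph{equivariantly real-rooted} if every minor of the matrix $(f_{j-i})_{i,j\ge0}$ is effective.
\end{definition}

The $1\times1$ minors express effectiveness.
The $2\times2$ minors include the differences $f_i^2-f_{i-1}f_{i+1}$, so they assert that one tensor product of representations embeds in another.
Even this equivariant log-concavity is conjectural for many familiar graded representations; see \cite{ANR,GPY,GX}.
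Interlacing arguments do not carry over, since the values of $\Hs$ at nonidentity elements often have nonreal roots.
Our main result is that the classical theorem nevertheless lifts, with the same threshold.

\begin{theorem}\label{thm:main}
Let $P$ be a $G$-invariant lattice polytope such that $\Hs(P;z)$ is effective, and let $N$ be a positive integer coprime to $|G|$.
Then $\Hs(NP;z)$ is effective.
If $N\ge\deg h^\ast(P;z)$, then $\Hs(NP;z)$ is equivariantly real-rooted.
\end{theorem}

No invariant triangulation or hypersurface is assumed.
When $G$ acts faithfully, the primes dividing $|G|$ are at most $d+1$, so every prime $N>d+1$ satisfies both conditions on $N$.
Coprimality cannot be omitted (Example \ref{ex:Z4}).
The theorem has two consequences that need no hypothesis on $P$.

\begin{corollary}\label{cor:all}
Let $P$ be any $G$-invariant lattice $d$-polytope.
Let $N=ab$, where $|G|$ divides $a$, and $b\ge d+1$ is coprime to $|G|$.
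Then $\Hs(NP;z)$ is equivariantly real-rooted and equivariantly unimodal.
\end{corollary}

\begin{corollary}\label{cor:stable}
Let $P$ be any $G$-invariant lattice polytope and let $p$ be a prime not dividing $|G|$.
The following are equivalent:
\begin{enumerate}[(i)]
\itemsep0em
\item $\Hs(P;z)$ is a polynomial.
\item $\Hs(p^eP;z)$ is effective for some $e\ge0$.
\item $\Hs(p^eP;z)$ is equivariantly real-rooted for all large $e$.
\end{enumerate}
\end{corollary}

Section \ref{sec:background} collects background, and Section \ref{sec:techniques} contains the proofs.

In Section \ref{sec:extract} we reduce Theorem \ref{thm:main} to the Schur positivity of a symmetric function that depends only on $\rho$ and $N$.
In Section \ref{sec:modular} we realize this function, for prime $N=p$, as the character of a module over $G\times\GL_r$ in characteristic $p$.
The module has a good filtration.
The group $G$ need not preserve the filtration, but each $G$-isotypic component inherits one, and this proves the theorem.
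Proposition \ref{prop:perm} relaxes the coprimality condition when $G$ permutes coordinates.

Section \ref{sec:poly} proves Corollary \ref{cor:stable}, shows that the dilation in it is needed for every nontrivial group, and completes the answer to \cite[Question 4.8]{EKS}.

Equivariant real-rootedness does not formally imply equivariant unimodality.
Section \ref{sec:unimodal} establishes the latter by a separate Lefschetz argument and proves Corollary \ref{cor:all}.
We end with open questions in Section \ref{sec:questions}.

\section{Background}\label{sec:background}

\subsection{Equivariant Ehrhart Theory}

\begin{setup}
A finite group $G$ acts linearly on $M'\cong\Z^d\times\Z$, with $d\ge1$, and preserves the last coordinate, called the \emph{height}.
We write $\rho$ for this representation and $D(z)=\det(I-z\cdot\rho)\in R(G)[z]$.
The polytope $P$ is $G$-invariant and $d$-dimensional, and its vertices are lattice points of height $1$.
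\end{setup}

We regard $NP$ as a polytope in the sublattice of vectors whose height is divisible by $N$, with the height rescaled.
This does not change $D$.
For $\phi,\psi\in R(G)$ we write $\phi\le\psi$ if $\psi-\phi$ is effective.
A polynomial $\sum f_iz^i$ is \emph{equivariantly unimodal} if $f_0\le\dots\le f_m\ge f_{m+1}\ge\cdots$ for some $m$.

We use the following facts from \cite[Sections 5 and 6]{Sta11}.
The value of $\EE(P;z)$ at $g$ is the Ehrhart series of the fixed polytope $P^g$, whose denominator divides the order of $g$.
The series $\Hs(P;z)$ has constant term $1$, and its value at the identity is $h^\ast(P;z)$.
If it is effective, it is therefore a polynomial of degree $\deg h^\ast(P;z)\le d$.
If it is a polynomial, then the relative interior $P^\circ$ satisfies
\begin{equation}\label{eq:reciprocity}
\sum_{t\ge1}\chi_{tP^\circ}z^t=\frac{z^{d+1}\Hs(P;1/z)}{D(z)}.
\end{equation}
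The cone over the join $P\ast Q$ of two $G$-invariant polytopes is the product of their cones, so $\Hs(P\ast Q;z)=\Hs(P;z)\Hs(Q;z)$.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{Sta23}}]\label{thm:stapledon}
If $P$ has a $G$-invariant regular lattice triangulation, then $\Hs(P;z)$ is effective.
For every $P$ and every positive multiple $a$ of $|G|$, the dilate $aP$ has such a triangulation.
\end{theorem}

For a power series $F=\sum_\alpha F_\alpha x^\alpha$ in any number of variables, put
\[
F^{[N]}=\sum_\alpha F_\alpha x^{N\alpha},\qquad U_N(F)=\sum_\alpha F_{N\alpha}x^\alpha.
\]
Then $F'\cdot U_N(F)=U_N(F'^{[N]}F)$.
Since $\EE(NP;z)=U_N(\EE(P;z))$, it follows that
\begin{equation}\label{eq:dilation}
\Hs(NP;z)=U_N\bigl(\Hs(P;z)\,\Theta_N(z)\bigr),\qquad\text{where }\ \Theta_N(z)=\frac{D(z^N)}{D(z)}.
\end{equation}

\subsection{Symmetric Functions}

Our reference is \cite[Chapter I]{Mac}.
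Fix $r\ge1$ and variables $x_1,\dots,x_r$.
Put $\delta=(r-1,\dots,1,0)$ and $a_\alpha=\det(x_i^{\alpha_j})$.
The Schur polynomial of a partition $\lambda$ with at most $r$ parts is $s_\lambda=a_{\lambda+\delta}/a_\delta$.
The coefficient of $s_\lambda$ in a symmetric power series $F$ equals $[x^{\lambda+\delta}]\,a_\delta F$.
A symmetric series over $R(G)$ is \emph{Schur positive} if all these coefficients are effective.
Products of Schur positive series are Schur positive.

\begin{lemma}\label{lem:minors}
Let $f=\sum f_iz^i\in R(G)[z]$ with $f_0=1$.
All $r\times r$ Toeplitz minors of $f$ are effective if and only if $f(x_1)\cdots f(x_r)$ is Schur positive.
\end{lemma}

\begin{proof}
Let $\omega$ be the ring homomorphism from symmetric functions to $R(G)$ with $\omega(h_i)=f_i$.
The Cauchy identity gives $f(x_1)\cdots f(x_r)=\sum_\lambda\omega(s_\lambda)s_\lambda(x)$, summed over partitions with at most $r$ parts.
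By the Jacobi--Trudi identity, the $r\times r$ minors are the elements $\omega(s_{\lambda/\mu})$, where $\lambda$ and $\mu$ have at most $r$ parts.
These include every such $\omega(s_\lambda)$.
By the Littlewood--Richardson rule, they are also nonnegative integer combinations of those elements.
\end{proof}

\subsection{Good Filtrations}

Let $k$ be an algebraically closed field of characteristic $p$, and let $E=k^r$ be the natural module of $\GL_r(k)$.
For each dominant weight $\lambda$ there is an induced module $\nabla(\lambda)$, whose character is $s_\lambda$ when $\lambda$ is a partition.
The modules $\Sym^jE$ and $\Lambda^jE$ are of this form, as is the \emph{Steinberg module} $\St=\nabla((p-1)\delta)$.
We call a finite-dimensional rational module \emph{good} if it has a filtration whose quotients are modules $\nabla(\lambda)$.
We write $X^{(1)}$ for the Frobenius twist of $X$.
Twisting is exact, and it replaces a character $F$ by $F^{[p]}$.

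\begin{theorem}[{\cite[II.3.19, II.4.16, II.4.17, II.4.21]{Jan}}]\label{thm:good}
The following hold for $\GL_r(k)$.
\begin{enumerate}[(a)]
\itemsep0em
\item A direct summand of a good module is good. So is the quotient of a good module by a good submodule.
\item (Wang, Donkin, Mathieu) A tensor product of good modules is good.
\item (Andersen, Haboush) $\St\otimes\nabla(\lambda)^{(1)}\cong\nabla(p\lambda+(p-1)\delta)$. Hence $\St\otimes X^{(1)}$ is good whenever $X$ is good.
\end{enumerate}
\end{theorem}

If $p\nmid|G|$, then $kG$ is semisimple, and the Brauer characters of its simple modules are the irreducible complex characters of $G$ \cite[Sections 15.5 and 18]{Serre}.

\section{Techniques}\label{sec:techniques}

\subsection{Extracting Coefficients}\label{sec:extract}

In $r$ variables, define
\[
S_N=s_{(N-1)\delta}=\frac{a_\delta^{[N]}}{a_\delta},\qquad \Phi_N=\Theta_N(x_1)\cdots\Theta_N(x_r).
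\]

\begin{definition}
A positive integer $N$ is \emph{$r$-admissible} for $\rho$ if $S_N\Phi_NF^{[N]}$ is Schur positive for every Schur positive series $F$ in $r$ variables.
\end{definition}

It suffices to check this for $F=s_\lambda$.
The integer $1$ is always admissible.

\begin{lemma}\label{lem:product}
If $a$ and $b$ are $r$-admissible, then so is $ab$.
\end{lemma}

\begin{proof}
The definitions give $S_{ab}=S_aS_b^{[a]}$ and $\Phi_{ab}=\Phi_a\Phi_b^{[a]}$.
Hence $S_{ab}\Phi_{ab}F^{[ab]}=S_a\Phi_a\,(S_b\Phi_bF^{[b]})^{[a]}$.
\end{proof}

The next proposition is the source of the threshold in Theorem \ref{thm:main}.
The way $S_N$ enters is the character form of the relation between Frobenius contraction and the Steinberg module described by Gros and Kaneda \cite{GK}.

\begin{proposition}\label{prop:extract}
Let $N$ be $r$-admissible and let $\Hs(P;z)$ be effective.
Suppose that either
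\begin{enumerate}[(a)]
\itemsep0em
\item $\deg h^\ast(P;z)\le N$, or
\item all $r\times r$ Toeplitz minors of $\Hs(P;z)$ are effective.
\end{enumerate}
Then all $r\times r$ Toeplitz minors of $\Hs(NP;z)$ are effective.
\end{proposition}

\begin{proof}
Write $\Psi=\prod_{i=1}^r\Hs(P;x_i)=\sum_\mu\Psi_\mu x^\mu$.
Every $\Psi_\mu$ is effective.
By \eqref{eq:dilation} we have $\prod_i\Hs(NP;x_i)=U_N(\Psi\Phi_N)$.
Lemma \ref{lem:minors} holds for power series with the same proof, so we must show that this series is Schur positive.
Its coefficient of $s_\lambda$ is
\begin{equation}\label{eq:coefficient}
[x^{\lambda+\delta}]\,a_\delta U_N(\Psi\Phi_N)
=[x^{N(\lambda+\delta)}]\,a_\delta^{[N]}\Psi\Phi_N
=[x^{N(\lambda+\delta)}]\,a_\delta S_N\Phi_N\Psi.
\end{equation}
Admissibility with $F=1$ says that $S_N\Phi_N$ is Schur positive.
In case (b), $\Psi$ is Schur positive as well, and \eqref{eq:coefficient} is a Schur coefficient of their product.

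In case (a), expand \eqref{eq:coefficient} as
\[
\sum_{\mu\in\{0,\dots,N\}^r}\Psi_\mu\cdot[x^{N(\lambda+\delta)-\mu}]\,a_\delta S_N\Phi_N.
\]
Consecutive entries of $N(\lambda+\delta)$ drop by at least $N$.
Hence $\alpha=N(\lambda+\delta)-\mu$ is weakly decreasing.
If $\alpha$ has a negative entry or two equal entries, then $x^\alpha$ has coefficient zero in the alternating power series $a_\delta S_N\Phi_N$.
Otherwise $\alpha-\delta$ is a partition, and the coefficient is that of $s_{\alpha-\delta}$ in $S_N\Phi_N$.
Every summand is therefore effective.
\end{proof}

\subsection{Truncated Polynomial Rings}\label{sec:modular}

We now construct admissible integers.
For a prime $p\nmid|G|$, the series $\Theta_p$ is a graded form of Bott's cannibalistic class.
Its realization by a truncated polynomial ring in characteristic $p$ is used in \cite{PR}.
Here we apply that construction to $r$ copies of $\rho$, so that it also carries an action of $\GL_r$.

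\begin{theorem}\label{thm:prime}
A prime $p$ that does not divide $|G|$ is $r$-admissible for every $r$.
\end{theorem}

\begin{proof}
Let $Y=(M'\otimes_\Z k)\otimes_kE$, a module over $G\times\GL_r(k)$.
The $p$-th powers of elements of $Y$ span a submodule of $\Sym^pY$, which is isomorphic to $Y^{(1)}$ over $\GL_r(k)$.
For a partition $\lambda$ with at most $r$ parts, put
\[
T=\Sym Y/(y^p:y\in Y),\qquad X=\St\otimes\nabla(\lambda)^{(1)}\otimes T.
\]
The group $G$ acts on $X$ through the last factor.

\emph{The character of $X$.}
Fix $g\in G$ and let $\zeta_0,\dots,\zeta_d$ be the complex eigenvalues of $\rho(g)$.
Diagonalize $g$ on $M'\otimes k$.
This gives a basis of $Y$ consisting of eigenvectors for $g$ and for the diagonal torus of $\GL_r(k)$.
The monomials in this basis with all exponents less than $p$ form a basis of $T$.
The Brauer character of $T$ at $g$, graded by torus weights, is thus
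\[
\prod_{i=1}^r\prod_{j=0}^d\frac{1-\zeta_j^px_i^p}{1-\zeta_jx_i}.
\]
The matrix $\rho(g)$ is integral and its order is coprime to $p$.
So $\zeta\mapsto\zeta^p$ is a Galois automorphism that permutes the $\zeta_j$, and the product equals $\Phi_p(g)$.
Hence $X$ has character $S_p\Phi_ps_\lambda^{[p]}$.

\emph{The module $X$ is good.}
In this step we ignore $G$, so that $Y\cong E^{\oplus(d+1)}$.
The $p$-th powers of a basis of $Y$ form a regular sequence in $\Sym Y$.
Their Koszul complex is a finite $\GL_r(k)$-equivariant resolution of $T$.
Take its part of degree $m$ and tensor with $\St\otimes\nabla(\lambda)^{(1)}$.
We obtain an exact sequence
\[
0\to K_n\to\dots\to K_1\to K_0\to\St\otimes\nabla(\lambda)^{(1)}\otimes T_m\to0,
\]
where $n=r(d+1)$ and
\[
K_j=\St\otimes\bigl(\nabla(\lambda)\otimes\Lambda^jY\bigr)^{(1)}\otimes\Sym^{m-pj}Y.
\]
Exterior and symmetric powers of $Y$ are direct sums of tensor products of exterior or symmetric powers of $E$.
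They are good by Theorem \ref{thm:good}(b), and so is $\nabla(\lambda)\otimes\Lambda^jY$.
Parts (c) and (b) then show that every $K_j$ is good.
Starting from the left, part (a) shows in turn that the image of each $K_j$ is good.
The last image is $\St\otimes\nabla(\lambda)^{(1)}\otimes T_m$.
Summing over $m$, we conclude that $X$ is good.

\emph{Isotypic components.}
Since $p\nmid|G|$, we have $X=\bigoplus_\chi L_\chi\otimes X_\chi$.
Here $L_\chi$ is the simple $kG$-module with Brauer character $\chi$, and $X_\chi$ is a $\GL_r(k)$-module.
Each $X_\chi$ is a direct summand of $X$ over $\GL_r(k)$, so it is good.
Its weights have nonnegative entries, so its character is a sum of Schur polynomials.
Therefore $S_p\Phi_ps_\lambda^{[p]}=\sum_\chi\chi\cdot\operatorname{ch}X_\chi$ is Schur positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:prime} and Lemma \ref{lem:product}, the integer $N$ is $r$-admissible for every $r$.
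Proposition \ref{prop:extract}(b) with $r=1$ shows that $\Hs(NP;z)$ is effective, and hence a polynomial.
If $N\ge\deg h^\ast(P;z)$, then Proposition \ref{prop:extract}(a) applies for every $r$.
\end{proof}

\begin{remark}
By Proposition \ref{prop:extract}(b), dilation by any $N$ coprime to $|G|$ also preserves equivariant real-rootedness.
For the trivial group, the argument above together with \cite{ASW} proves the real-rootedness of $h^\ast(NP;z)$ without using interlacing.
\end{remark}

When $G$ permutes coordinates, part of the argument works in characteristic zero.
The case $r=2$ below is close to the Lefschetz arguments of Gui and Xiong \cite{GX}.

\begin{proposition}\label{prop:perm}
Suppose that $\rho\otimes\C$ is a permutation representation and that $\Hs(P;z)$ is effective.
Then $\Hs(NP;z)$ is effective for every $N$.
If $N\ge\deg h^\ast(P;z)$, then all its $2\times2$ Toeplitz minors are effective.
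If in addition no odd prime divides both $N$ and $|G|$, then it is equivariantly real-rooted.
\end{proposition}

\begin{proof}
Let $\varphi=\prod_{i=1}^r(1+x_i+\dots+x_i^{N-1})$.
If $g$ permutes the basis of $\rho\otimes\C$ with cycle lengths $\ell_1,\dots,\ell_m$, then $\Phi_N(g)=\prod_j\varphi^{[\ell_j]}$.
Suppose that $\varphi$ is the character of a $\GL_r(\C)$-module $W$.
Then $\Phi_N$ is the character of $W^{\otimes(d+1)}$, with $G$ permuting the factors, so it is Schur positive.
Since $S_Ns_\lambda^{[N]}=s_{N\lambda+(N-1)\delta}$, the integer $N$ is then $r$-admissible.

Such a module $W$ exists for $r\le2$, because each homogeneous part of $\varphi$ is then a Schur polynomial.
It also exists for $N=2$, where it is the exterior algebra.
Now apply Theorem \ref{thm:prime}, Lemma \ref{lem:product}, and Proposition \ref{prop:extract}.
\end{proof}

\begin{example}
Every hypersimplex $\Delta_{m,n}$ has an effective $\Hs$-series under $S_n$ \cite{EKS}.
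Hence $\Hs(N\Delta_{m,n};z)$ is equivariantly log-concave for all $N\ge n-1$.
It is equivariantly real-rooted if, in addition, $N$ is a power of $2$ or a prime larger than $n$.
\end{example}

\subsection{Polynomiality under Dilation}\label{sec:poly}

\begin{lemma}\label{lem:poly}
Let $N$ be coprime to $|G|$.
Then $\Hs(NP;z)$ is a polynomial if and only if $\Hs(P;z)$ is.
In that case both have degree at most $d$.
\end{lemma}

\begin{proof}
Let $g$ have order $n$.
For $t\ge0$ we have $\chi_{tP}(g)=\sum_{\zeta^n=1}c_\zeta(t)\zeta^t$ with polynomials $c_\zeta$.
Let $m(\zeta)$ be the multiplicity of $\zeta$ as an eigenvalue of $\rho(g)$.
Then $\Hs(P;z)(g)$ is a polynomial if and only if $\deg c_\zeta<m(\zeta)$ for every $\zeta$, where $\deg0=-\infty$.
Since $\zeta\mapsto\zeta^N$ permutes the $n$-th roots of unity, the condition for $NP$ is $\deg c_\zeta<m(\zeta^N)$.
The two conditions agree, because $\rho(g)$ is integral and so $m(\zeta^N)=m(\zeta)$.
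The degree bound holds because the generating function of a quasipolynomial has negative degree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Theorem \ref{thm:main} gives (ii)$\implies$(iii), and Lemma \ref{lem:poly} gives (iii)$\implies$(i).

Assume (i).
We may suppose that $G$ acts faithfully.
For $N=p^e$, the series $\Hs(NP;z)$ is a polynomial of degree at most $d$ with constant term $1$.
Fix $1\le i\le d$.
The coefficient of $z^i$ is $\sum_{j\le i}D_j\,\chi_{(i-j)NP}$, where $D=\sum_jD_jz^j$.
Its value at $g\ne\id$ is $O(N^{d-1})$, since $\dim P^g<d$.
Its value at the identity is $A\operatorname{vol}(P)N^d+O(N^{d-1})$, where $A=[z^i](1-z)^{d+1}\sum_tt^dz^t$ is a positive Eulerian number.
For large $e$, its inner product with every irreducible character is therefore positive.
\end{proof}

Clarke's examples \cite{Clarke} show that one cannot take $e=0$ in (ii) when $|G|=2$.
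The same is true for every group.

\begin{proposition}
Every nontrivial finite group $G$ acts faithfully on a lattice polytope whose $\Hs$-series is a polynomial but is not effective.
\end{proposition}

\begin{proof}
Let $n=|G|$ and $Q=\Delta_{n-1}\times[0,1]$.
Let $G$ permute the vertices of the standard simplex $\Delta_{n-1}$ simply transitively and act trivially on $[0,1]$.
If $g$ has order $o>1$, then $\chi_{tQ}(g)$ vanishes unless $o\mid t$, and it has degree $n/o$ on multiples of $o$.
Thus $\EE(Q;z)(g)$ has a pole of order $n/o+1$ at each primitive $o$-th root of unity, where $D(z)(g)$ vanishes only to order $n/o$.
So $\Hs(Q;z)$ is not a polynomial, and some coefficient, say that of $z^i$, is not effective.
The poles of each $\Hs(Q;z)(g)$ are $n$-th roots of unity other than $1$, and they have order at most $n+1$.

Choose $m>i$ with $m\equiv1\pmod n$.
Let $R$ be the convex hull of the unit vectors in the lattice $\Z^{mn}+\Z\cdot\frac1n(1,\dots,1)$, with the trivial action.
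Its $h^\ast$-polynomial is $1+z^m+\dots+z^{(n-1)m}$, which vanishes at all these roots of unity.
The join of $Q$ with $n+1$ copies of $R$ therefore has a polynomial $\Hs$-series, whose coefficient of $z^i$ is the same as that of $Q$.
\end{proof}

\begin{example}\label{ex:Z4}
Let $G=\Z/4\Z=\langle g\rangle$ act on $Q=\Delta_3\times[0,1]\times[-1,1]^2$.
Here $g$ cycles the vertices of $\Delta_3$, fixes $[0,1]$, and rotates the square by a quarter turn.
Then
\[
\chi_{tQ}(\id)=\tbinom{t+3}{3}(t+1)(2t+1)^2,\qquad
\chi_{2tQ}(g^2)=(t+1)(2t+1),\qquad
\chi_{4tQ}(g)=4t+1,
\]
and the remaining values at $g^2$ and $g$ are zero.
Let $P$ be the join of $Q$ with $[0,2]$, on which $G$ acts trivially.
This multiplies the $\Hs$-series by $1+z$, and we find
\begin{align*}
\Hs(P;z)(\id)&=1+66z+332z^2+414z^3+147z^4,\\
\Hs(P;z)(g^2)&=1+2z+4z^2+6z^3+3z^4,\\
\Hs(P;z)(g^{\pm1})&=1+3z^4.
\end{align*}
A class function with values $a,b,c$ at $\id,g^2,g^{\pm1}$ has multiplicities $(a+b\pm2c)/4$ and, twice, $(a-b)/4$.
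Hence $\Hs(P;z)$ is effective.

On the other hand,
\[
\EE(P;z)(g)=\frac{(1+3z^4)(1+z)}{(1-z^4)^2(1-z)^2}.
\]
The double poles at $\pm\mathrm i$ contribute $2\operatorname{Re}\bigl((\alpha t+\beta)\mathrm i^t\bigr)$ to $\chi_{tP}(g)$, where $\alpha=-(1+\mathrm i)/8$.
Since $\operatorname{Re}\alpha\neq0$, the series $\EE(NP;z)(g)$ has a double pole at $-1$ whenever $N\equiv2\pmod4$.
But $D(z)(g)=(1-z^4)(1+z^2)(1-z)^3$ has a simple zero there.
So $\Hs(NP;z)$ is not a polynomial for any such $N$.
\end{example}

\begin{remark}
These results answer \cite[Question 4.8]{EKS}.
Polynomiality and effectiveness pass to all dilates coprime to $|G|$, and neither passes to all dilates.
An invariant nondegenerate hypersurface $f=0$ for $P$ always gives one for $NP$, namely $f^{[N]}=0$, because the $N$-th power map of a complex torus is an equivariant covering.
\end{remark}

\subsection{Shellings and Unimodality}\label{sec:unimodal}

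If $\chi$ is a nontrivial irreducible character, then $1+\chi z$ is equivariantly real-rooted but not equivariantly unimodal.
We therefore need a separate argument.
It follows the approach of Kubitzke and Murai \cite{KM} to Lefschetz properties of Veronese rings.
The parameters and the Lefschetz element below are $G$-invariant, while the shelling need not be.

\begin{theorem}\label{thm:unimodal}
Suppose that $P$ has a $G$-invariant regular lattice triangulation, and let $N\ge d+1$.
Write $\Hs(NP;z)=\sum_iH_iz^i$.
Then
\[
H_0\le H_1\le\dots\le H_{\lceil d/2\rceil}\ge\dots\ge H_d.
\]
\end{theorem}

\begin{proof}
Let $K$ be either the triangulation or its restriction to $\partial P$, and put $e=\dim K+1$.
Let $b$ be the barycenter of the vertices of $P$.
Regular triangulations and boundary complexes of polytopes are shellable \cite[Chapter 8]{Zie}.
The restriction to $\partial P$ is isomorphic to such a boundary complex: if $\omega_v$ are heights inducing the triangulation, then the values $1+\varepsilon\omega_v$ at the vectors $v-b$ define a strictly convex function on its fan for small $\varepsilon>0$.
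So in both cases $K$ has a shelling $\sigma_1,\sigma_2,\dots$.

Let $R$ be the complex vector space with basis the lattice points $[u]$ in the cones over the simplices of $K$, graded by height.
For a vertex $v$ of $K$, define $y_v[u]=[u+v]$ if $u$ and $v$ lie in a common cone, and $y_v[u]=0$ otherwise.
These operators commute.
The lattice points outside the cones over $\sigma_1,\dots,\sigma_a$ span a submodule $R_a$.
The quotient $R_{a-1}/R_a$ has as basis the lattice points of a half-open cone over $\sigma_a$.
It is killed by $y_v$ for $v\notin\sigma_a$.
It is free over $\C[y_v:v\in\sigma_a]$ on the lattice points of a half-open parallelepiped, whose heights $j$ satisfy $0\le j\le e$.

Let $W$ be the space of all complex linear forms on $M'$ in the first case, and of those vanishing at $b$ in the second.
For $\xi\in W$ put $\theta_\xi=\sum_v\xi(v)y_v^N$, and let $A=R/(\theta_\xi:\xi\in W)R$.
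On each quotient $R_{a-1}/R_a$, the $\theta_\xi$ span the same space of operators as the $y_v^N$ with $v\in\sigma_a$.
Hence a basis of $W$ gives a regular sequence on $R$, and $A$ is filtered by copies of
\[
C=\C[y_1,\dots,y_e]/(y_1^N,\dots,y_e^N),
\]
each generated in some degree $0\le j\le e$.
The Koszul complex shows that $A_{Ni}$ has character $H_i$ in the first case.
In the second case it has character $B_i$, where
\[
\sum_iB_iz^i=\frac{D(z)}{1-z}\Bigl(1+\sum_{t\ge1}\chi_{\partial(tNP)}z^t\Bigr).
\]

The operator $\ell=\sum_vy_v$ commutes with $G$.
By the hard Lefschetz theorem for a product of projective spaces \cite{Stanley}, the map $(y_1+\dots+y_e)^N\colon C_m\to C_{m+N}$ is injective if $2m+N\le e(N-1)$ and surjective if $2m+N\ge e(N-1)$.
Take $m=Ni-j$ and use $0\le j\le e\le N$.
The first inequality holds when $2i+2\le e$, and the second holds when $2i\ge e$.
Injectivity and surjectivity pass through the filtration to the $G$-equivariant map $\ell^N\colon A_{Ni}\to A_{N(i+1)}$.

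With $e=d+1$, this gives $H_i\le H_{i+1}$ for $2i\le d-1$ and $H_i\ge H_{i+1}$ for $2i\ge d+1$.
Only the step $i=d/2$ for even $d$ remains.
By \eqref{eq:reciprocity},
\[
(1-z)\sum_iB_iz^i=\Hs(NP;z)-z^{d+1}\Hs(NP;1/z).
\]
Thus $H_{d/2}-H_{d/2+1}=B_{d/2}-B_{d/2-1}$, which is effective by the case $e=d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
By Theorem \ref{thm:stapledon}, the polytope $aP$ has a $G$-invariant regular lattice triangulation and an effective $\Hs$-series.
Apply Theorems \ref{thm:main} and \ref{thm:unimodal} to $aP$ with dilation factor $b$.
\end{proof}

\section{Further Questions}\label{sec:questions}

\begin{question}
Suppose that $\rho\otimes\C$ is a permutation representation and $\Hs(P;z)$ is effective.
Is $\Hs(NP;z)$ equivariantly real-rooted for every $N\ge\deg h^\ast(P;z)$?
Proposition \ref{prop:perm} leaves open the minors of size at least $3$ when an odd prime divides both $N$ and $|G|$.
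\end{question}

\begin{question}
For $N$ coprime to $|G|$, can the triangulation in Theorem \ref{thm:unimodal} be replaced by the assumption that $\Hs(P;z)$ is effective?
\end{question}

\begin{question}
Lattice zonotopes have real-rooted $h^\ast$-polynomials without any dilation \cite{BJM}.
If $G$ permutes the generators of a zonotope, is its $\Hs$-series equivariantly real-rooted?
For the cube under $S_n$, this concerns the Chow ring of the Boolean matroid; compare \cite{ANR}.
\end{question}

\begin{question}
The representations in Theorem \ref{thm:main} arise in positive characteristic.
Do they have a natural construction over $\C$, or a combinatorial rule for their multiplicities?
\end{question}

\end{document}
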